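\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ro}{\mathring R}

\title[The geometric type is a complete invariant]
{A short proof that the geometric type is a complete conjugacy invariant of
generalized pseudo-Anosov homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cruz Diaz proved that two generalized pseudo-Anosov homeomorphisms are
conjugate, preserving orientation, exactly when they have Markov partitions of
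the same geometric type. We give a short, self-contained proof. It uses no
symbolic dynamics, and it never determines how the rectangles are glued. The
conjugacy is written down on the open rectangles, spread by the dynamics to the
complement of a countable set, and extended by metric completion.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{The classification problem}

A generalized pseudo-Anosov homeomorphism is a pseudo-Anosov homeomorphism of a
closed oriented surface whose foliations may have \emph{spines}, that is,
one-pronged singularities. To classify these maps up to conjugacy, one first
needs a finite object that determines the map. The \emph{geometric type} of a
Markov partition, introduced by Bonatti and Langevin \cite{BL}, is such an
object. It records which horizontal sub-rectangle is sent to which vertical
one, and whether it is turned upside down. This note gives a new proof of the
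main theorem of the thesis of Cruz Diaz \cite[Theorem 3.1]{CD1}.

\begin{theo}\label{main}
For generalized pseudo-Anosov homeomorphisms $f\colon S\to S$ and
$g\colon S'\to S'$, the following conditions are equivalent.
\begin{itemize}
\item[i)] Some geometric Markov partition of $f$ and some geometric Markov
partition of $g$ have the same geometric type.
\item[ii)] There is an orientation-preserving homeomorphism $h\colon S\to S'$
with $h\circ f=g\circ h$.
\end{itemize}
\end{theo}

Spines are allowed, the rectangles need not be embedded, and nothing is assumed
about the incidence matrix. The thesis goes on to give algorithms for the
realization and the equivalence of geometric types. Those are separate results,
and we do not treat them.

\subsection*{Presentation of the proof}

The substance of the theorem is i)$\Rightarrow$ii). The difficulty is that the
type describes the map inside the rectangles, but does not list the
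identifications between their sides. We go around it in three steps.

\begin{enumerate}
\item The widths and the heights of the rectangles are Perron--Frobenius
eigenvectors of a matrix read from the type. This gives a local isometry
$\psi_0$, from the union $U$ of the open rectangles of $f$ to that of $g$,
which intertwines the two maps.
\item The local isometries $g^m\psi_0f^{-m}$, $m\in\ZZ$, agree where their
domains overlap. These domains $f^m(U)$ cover all of $S$ but a countable set.
\item Removing a countable set from a flat surface does not change distances,
so the resulting map extends to an isometry $S\to S'$.
\end{enumerate}

This argument occupies Section \ref{sec:complete}, which depends only on the
definitions in Section \ref{sec:prelim}. It also shows that the conjugacy is
affine on each rectangle. For ii)$\Rightarrow$i), one must know that Markov
partitions exist and that conjugacies transport them. Both facts are proved in
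Section \ref{sec:markov}, spines included. No result of \cite{CD1} is used, nor
do we assume that the foliations are minimal or that $f$ is transitive.

\subsection*{Other approaches}

The proof in \cite[Chapter 3]{CD1} refines the partition until its matrix has
entries $0$ and $1$, and codes $f$ by a subshift of finite type. It then
describes the fibers of the coding in terms of the type, through a case
analysis of interior, boundary, corner and periodic codes. A further argument
shows that the resulting conjugacy preserves orientation. The later accounts
\cite{CD2,CD3} follow the same symbolic route, which has the additional benefit
of producing an explicit symbolic model. None of these steps is needed here.

Several of our ingredients are borrowed. Giving rectangles their
Perron--Frobenius dimensions is a standard way to build pseudo-Anosov maps; see
\cite[\S3.4]{BH}, \cite[\S2.2]{FL} and \cite{BRW}. That the type governs the
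union of the iterates of the rectangles is the idea behind the
\emph{realizers} of \cite[Chapter 7]{BL}. That book treats Smale
diffeomorphisms, for which the rectangles are disjoint, and proves the analogue
of Theorem \ref{main} for them \cite[Theorem 5.2.2]{BL}. For pseudo-Anosov
flows, Iakovoglou \cite{Ia} shows that the type determines the flow up to
surgeries on finitely many boundary periodic orbits, whose role is comparable
to that of our countable set. Cutting along separatrices to obtain a Markov
partition is classical \cite{AW,FLP}, and stopping them at a first intersection
to obtain invariance is also the device of \cite[\S2.1]{CD1}. What this note
adds is steps (2) and (3), which replace the analysis of the gluing.

\section{Preliminaries}\label{sec:prelim}

Surfaces are closed, connected and oriented. Paths are defined on compact
intervals.

\subsection{Generalized pseudo-Anosov homeomorphisms}

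\begin{defi}
An orientation-preserving homeomorphism $f\colon S\to S$ is \emph{generalized
pseudo-Anosov} if it preserves two transverse measured foliations, called
stable and unstable, and there is $\lambda>1$ such that $f$ multiplies the
measure of stable arcs by $\lambda^{-1}$ and that of unstable arcs by
$\lambda$. The foliations share a finite, possibly empty, set $\Sing(f)$ of
$k$-pronged singularities, where $k=1$ or $k\ge3$.
\end{defi}

We use this definition in its usual flat form (see \cite[Chapter 11]{FM}).
Integrating the two measures gives oriented \emph{natural charts} $z=(x,y)$ on
$S\setminus\Sing(f)$, with transition maps $z\mapsto\pm z+c$. In these charts
stable leaves are horizontal, unstable leaves are vertical, and $f$ is locally
\[
z\longmapsto \pm Lz+c,\qquad
L=\begin{pmatrix}\lambda^{-1}&0\\0&\lambda\end{pmatrix}.
\]
A point with $k$ prongs ($k=2$ if it is regular) has a \emph{model
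neighborhood}, made of $2k$ Euclidean squares glued cyclically around a common
corner. The natural coordinates centered at the point are defined there up to
sign. Euclidean length defines a distance $d$ that induces the topology of $S$.
Euclidean area is finite, positive on nonempty open sets, and preserved by $f$.

A path is \emph{horizontal} (resp.\ \emph{vertical}) if $y$ (resp.\ $x$) is
locally constant along it away from $\Sing(f)$. Cutting such a path into pieces
that lie in model neighborhoods shows that its image is a finite union of
straight segments. Consequently:

\begin{itemize}
\item[(F1)] A horizontal path and a vertical path have finitely many points in
common.
\item[(F2)] If $\alpha$ is horizontal, then $\diam f^m(\alpha)\to0$ as
$m\to+\infty$. If $\alpha$ is vertical, the same holds as $m\to-\infty$.
\end{itemize}

\subsection{Geometric Markov partitions}

\begin{defi}
A \emph{rectangle} $R$ is the image of a continuous map
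$r\colon[0,w]\times[0,t]\to S$ with two properties. It sends each horizontal
(resp.\ vertical) segment injectively to a horizontal (resp.\ vertical) path.
It restricts to an orientation-preserving embedding of $(0,w)\times(0,t)$ in
$S\setminus\Sing(f)$, whose image is denoted $\Ro$.

Sets of the form $r((0,w)\times(a,b))$ are \emph{horizontal strips} of $R$, and
sets of the form $r((a,b)\times(0,t))$ are \emph{vertical strips}.
\end{defi}

We identify parametrizations that differ by an increasing change of each
variable. Using the measures as parameters, we may therefore assume that
$r^{-1}$ is a natural chart on $\Ro$. Then $w$ and $t$ are the \emph{width} and
the \emph{height} of $R$. Two such parametrizations remain. They differ by a
half-turn, and choosing one amounts to choosing which way is up.

\begin{defi}
A \emph{geometric Markov partition} of $f$ is a numbered family
$\cR=\{R_i\}_{i=1}^n$ of rectangles, with chosen parametrizations $r_i$, such
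that:
\begin{itemize}
\item the $R_i$ cover $S$, and the $\Ro_i$ are pairwise disjoint;
\item every component of $\Ro_i\cap f^{-1}(\Ro_k)$ is a horizontal strip of
$R_i$, and its image under $f$ is a vertical strip of $R_k$.
\end{itemize}
\end{defi}

We write $w_i$ and $t_i$ for the width and height of $R_i$, and
$U=\bigcup_i\Ro_i$. The set $U$ is open and dense.

\subsection{The geometric type}

Let $H$ be a component of $\Ro_i\cap f^{-1}(\Ro_k)$. Since $H$ is connected,
$r_k^{-1}fr_i$ is given on $r_i^{-1}(H)$ by a single affine map, with linear
part $\pm L$. Thus
\begin{equation}\label{sizes}
H \text{ has height } t_k/\lambda,\qquad f(H)\text{ has width } w_i/\lambda .
\end{equation}
In particular there are finitely many such strips. Let $H^i_1,\dots,H^i_{h_i}$
be the components of $\Ro_i\cap f^{-1}(U)$, from bottom to top. Let
$V^k_1,\dots,V^k_{v_k}$ be the components of $\Ro_k\cap f(U)$, from left to
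right.

\begin{defi}
The \emph{geometric type} of $(f,\cR)$ is
$T=(n,\{(h_i,v_i)\}_{i=1}^n,\phi,\epsilon)$. Here $\phi(i,j)=(k,l)$ when
$f(H^i_j)=V^k_l$. The sign $\epsilon(i,j)$ is $1$ if $f$ sends the upward
direction of $H^i_j$ to that of $V^k_l$, and $-1$ otherwise. The
\emph{incidence matrix} $A=(a_{ik})$ of $T$ counts the indices $j$ for which
$\phi(i,j)$ has first entry $k$.
\end{defi}

As $f^{-1}(U)$ and $f(U)$ are dense, the strips $H^i_j$ fill $\Ro_i$, and the
strips $V^k_l$ fill $\Ro_k$, up to finitely many segments. Adding up the sizes
in \eqref{sizes} gives
\begin{equation}\label{eigen}
\sum_k a_{ik}t_k=\lambda t_i,\qquad \sum_i w_ia_{ik}=\lambda w_k .
\end{equation}

\section{Constructing and transporting Markov partitions}\label{sec:markov}

The two propositions of this section give ii)$\Rightarrow$i).

\subsection{The construction}

\begin{prop}\label{exist}
Every generalized pseudo-Anosov homeomorphism $f$ has a geometric Markov
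partition.
\end{prop}

Let $P=\Sing(f)$ if this set is nonempty. Otherwise the universal cover of $S$
is the Euclidean plane, and a lift $z\mapsto\pm Lz+c$ of $f$ has a fixed point;
we then let $P$ consist of one fixed point of $f$. In both cases $f(P)=P$.

There is no closed leaf, and no segment of a leaf runs from $P$ to $P$. Indeed,
iteration would produce arbitrarily short ones, which the model neighborhoods
exclude. Hence the stable and unstable \emph{separatrices} issuing from $P$,
parametrized by length, are injective rays $[0,\infty)\to S$, and two distinct
ones of the same kind are disjoint outside $P$. They are finite in number and
$f$ permutes them. For $\sigma$ stable and $\gamma$ unstable, the images
$f\sigma$ and $f\gamma$ satisfy
\[
f(\sigma(s))=(f\sigma)(s/\lambda),\qquad f(\gamma(s))=(f\gamma)(\lambda s).
\]

\begin{lemm}\label{return}
Let $\sigma$ and $\gamma$ be adjacent stable and unstable separatrices at
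$p\in P$. For every $\delta>0$, the ray $\gamma$ meets $\sigma((0,\delta))$ and
the ray $\sigma$ meets $\gamma((0,\delta))$, both at arbitrarily large times.
\end{lemm}

\begin{proof}
For small $\delta$, the arcs $\sigma([0,\delta])$ and $\gamma([0,\delta])$ are
two sides of an open square $Q$ whose closure meets $P$ only at $p$. Let $F$ be
a positive power of $f$ that preserves $\gamma$. As $F$ preserves area,
Poincar\'e's recurrence theorem gives $q\in Q$ and $m_j\to\infty$ with
$F^{m_j}(q)\to q$. A horizontal segment joins $q$ to a point $q'\in\gamma$, and
$F^{m_j}(q')\to q$ by (F2). So $\gamma$ enters $Q$. It then contains a whole
vertical segment of $\overline Q$, one end of which lies in
$\sigma((0,\delta))$.

Since $\delta$ can be taken arbitrarily small, there are infinitely many such
intersection points. By (F1), they occur at unbounded times. The other
assertion is proved in the same way with $f^{-1}$.
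\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Let $\Gamma_0=\bigcup_\sigma\sigma([0,1])$. Lemma \ref{return} and (F1) allow
us to define, in this order,
\begin{align*}
b_\gamma&=\min\{s>0:\gamma(s)\in\Gamma_0\},&
\Gamma^u&=\textstyle\bigcup_\gamma\gamma([0,b_\gamma]),\\
c_\sigma&=\min\{s>1:\sigma(s)\in\Gamma^u\},&
\Gamma^s&=\textstyle\bigcup_\sigma\sigma([0,c_\sigma]).
\end{align*}
From $f(\Gamma_0)\subset\Gamma_0$ we get $b_{f\gamma}\le\lambda b_\gamma$, that
is, $f^{-1}(\Gamma^u)\subset\Gamma^u$. This inclusion gives in turn
$c_\sigma\le\lambda c_{f\sigma}$, that is, $f(\Gamma^s)\subset\Gamma^s$.

\emph{The pieces are rectangles.} The graph $\Gamma=\Gamma^s\cup\Gamma^u$ is
finite by (F1). Each tip $\gamma(b_\gamma)$ lies in $\Gamma_0\setminus P$,
hence in the interior of an arc of $\Gamma^s$. Each tip $\sigma(c_\sigma)$ lies
in $\Gamma^u\setminus\Gamma_0$, hence in the interior of an arc of $\Gamma^u$.
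So every vertex of $\Gamma$ is a crossing, a T-junction, or a point of $P$ with
all its prongs present.

Cutting $S$ along $\Gamma$ therefore gives compact flat surfaces without cone
points, with polygonal boundary, all of whose corners have angle $\pi/2$. Each
piece has $N>0$ corners, since there is no closed leaf. The Gauss--Bonnet
formula $2\pi\chi=N\pi/2$ forces $\chi=1$ and $N=4$. The piece is thus a flat
disc with four right angles, that is, a Euclidean rectangle. Its natural map to
$S$ is injective on each horizontal or vertical segment, for otherwise there
would be a closed leaf or a segment from $P$ to $P$. We obtain rectangles $R_i$
that cover $S$ and have disjoint interiors, with $U=S\setminus\Gamma$.

\emph{The Markov property.} The set $f^{-1}(\Gamma^u)\subset\Gamma$ misses $U$.
The set $f^{-1}(\Gamma^s)$ consists of finitely many horizontal arcs whose ends
lie in $f^{-1}(\Gamma^u)$, hence outside $U$. So $f^{-1}(\Gamma)$ meets each
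$\Ro_i$ in finitely many horizontal segments of full width, and the components
of $U\cap f^{-1}(U)$ are horizontal strips. By the symmetric argument their
images, the components of $f(U)\cap U$, are vertical strips. It remains to
number the rectangles and choose their upward directions.
\end{proof}

\subsection{The image of a partition under a conjugacy}

\begin{prop}\label{transport}
Let $f$ and $g$ be generalized pseudo-Anosov, and let $h$ be an
orientation-preserving homeomorphism with $h\circ f=g\circ h$. If $\cR$ is a
geometric Markov partition of $f$, then $h(\cR)$, parametrized by the maps
$h\circ r_i$, is a geometric Markov partition of $g$ of the same type.
\end{prop}

\begin{proof}
We first prove the converse of (F2): a path $\alpha$ with
$\diam f^m(\alpha)\to0$ as $m\to+\infty$ is horizontal. If it is not, then $y$
changes by some $\eta\neq0$ along a subpath $\beta$ contained in a natural
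chart. The path $f^m(\beta)$ avoids $\Sing(f)$, and the coordinate $y$,
continued along it, changes by $\pm\lambda^m\eta$. Fix a finite cover of $S$ by
open model neighborhoods. For large $m$, the path $f^m(\beta)$ lies in one of
them. There $y$ is bounded and defined up to sign, so its change along
$f^m(\beta)$ is bounded independently of $m$. This is a contradiction. Vertical
paths are characterized in the same way, using $f^{-1}$.

Since $h$ and $h^{-1}$ are uniformly continuous, they therefore preserve
horizontal paths and vertical paths, and hence the number of prongs at each
point. Rectangles, strips, the order of the strips and the signs $\epsilon$ are
defined in terms of these data, the orientation and the dynamics. All of them
are thus preserved by $h$.
\end{proof}

\section{The geometric type determines the conjugacy class}\label{sec:complete}

We now prove i)$\Rightarrow$ii), in the following more precise form.

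\begin{prop}\label{rigid}
Let $f\colon S\to S$ and $g\colon S'\to S'$ be generalized pseudo-Anosov, with
geometric Markov partitions $\{R_i\}$ and $\{R'_i\}$ of the same type. After
multiplying the two transverse measures of $g$ by positive constants, there is
an orientation-preserving isometry $h\colon S\to S'$ such that
$h\circ f=g\circ h$ and $h(R_i)=R_i'$ for all $i$.
\end{prop}

\subsection{The orbits that stay on the boundary}

Consider the closed set
\[
K=S\setminus\bigcup_{m\in\ZZ}f^m(U)
\]
of points whose orbit never enters an open rectangle. It contains $\Sing(f)$.

\begin{lemm}\label{countable}
The set $K$ is countable.
\end{lemm}

\begin{proof}
Let $\partial^s$ be the union of the $2n$ horizontal sides of the rectangles,
and $\partial^u$ that of the $2n$ vertical sides. The orbit of a point $p\in K$
lies in $\partial^s\cup\partial^u$. If it meets both sets, then
$p\in f^a(\partial^s)\cap f^b(\partial^u)$ for some $a,b\in\ZZ$, and each of
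these intersections is finite by (F1). If it stays in $\partial^s$, then
$p\in\bigcap_m f^m(\partial^s)$. By (F2), this intersection can be covered by
$2n$ sets of arbitrarily small diameter, so it has at most $2n$ points. The
same bound holds for $\partial^u$.
\end{proof}

\begin{lemm}\label{avoid}
The set $S\setminus K$ is dense and path connected. For $p,q\in S\setminus K$,
the distance $d(p,q)$ is the infimum of the lengths of the paths from $p$ to
$q$ in $S\setminus K$.
\end{lemm}

\begin{proof}
Density follows from Lemma \ref{countable}. Join $p$ to $q$ by a polygonal path
of length close to $d(p,q)$, making small detours around the singularities.
After subdividing it and moving its inner vertices slightly, we may assume that
each edge $[a,b]$ lies in a natural chart and has its ends outside $K$.

Let $c$ run over a short piece of the perpendicular bisector of $[a,b]$, near
the midpoint. The broken lines $[a,c]\cup[c,b]$ are uncountably many, and any
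two of them meet only at $a$ and $b$. So one of them misses the countable set
$K$. Replacing each edge in this way adds as little length as we wish.
\end{proof}

\subsection{The dimensions of the rectangles}

The next lemma is a well-known consequence of the transitivity of $f$. It also
follows directly from the preceding one.

\begin{lemm}\label{irreducible}
The incidence matrix $A$ is irreducible.
\end{lemm}

\begin{proof}
Let $I$ be a nonempty set of indices such that $i\in I$ and $a_{ik}>0$ imply
$k\in I$. We must show that $I$ contains every index. The set
$X=\bigcup_{i\in I}R_i$ satisfies $f(X)\subset X$, because the strips $H^i_j$
are dense in $R_i$. Now $X$ is the closure of its interior, and $f(X)$ is a
closed subset with the same area. Hence $f(X)=X$.

The frontier of $X$ is therefore invariant. It misses $U$, since $\Ro_i$ is
contained in $X$ for $i\in I$ and disjoint from $X$ for $i\notin I$. So it lies
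in $K$. The dense connected set $S\setminus K$ meets $X$ and misses its
frontier. It follows that $X=S$, and $I$ contains every index.
\end{proof}

We combine this with the following part of the Perron--Frobenius theorem
\cite[Theorem 4.2.3]{LM}: \emph{any two eigenvectors with positive entries of
an irreducible non-negative matrix are proportional.}

\subsection{The conjugacy}

\begin{proof}[Proof of Proposition \ref{rigid}]
Primes denote the objects attached to $g$.

\emph{Step 1: the open rectangles.} By \eqref{eigen}, the vectors $(t_i)$ and
$(t'_i)$ are positive eigenvectors of $A$, with eigenvalues $\lambda$ and
$\lambda'$. So they are proportional, and $\lambda=\lambda'$. Using the
transpose of $A$, we see that $(w_i)$ and $(w'_i)$ are proportional too.
Rescale the two measures of $g$ so that $t'_i=t_i$ and $w'_i=w_i$ for all $i$.
Then $r_i$ and $r'_i$ have the same domain, and
\[
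\psi_0\colon U\to U',\qquad \psi_0=r'_i\circ r_i^{-1}\ \text{ on }\Ro_i,
\]
is a homeomorphism, locally of the form $z\mapsto\pm z+c$ in natural charts.

By \eqref{sizes}, corresponding strips of the two partitions have the same
dimensions, and they fill the rectangles in the same order. Hence $\psi_0$
sends each $H^i_j$ and each $V^k_l$ onto the strip of $g$ with the same label.
If $\phi(i,j)=(k,l)$, then $r_k^{-1}fr_i$ and $(r'_k)^{-1}gr'_i$ both map
$r_i^{-1}(H^i_j)$ affinely onto $r_k^{-1}(V^k_l)$, with the same linear part
$\epsilon(i,j)L$. They therefore coincide, which means that
\begin{equation}\label{intertwine}
\psi_0\circ f=g\circ\psi_0\quad\text{on } U\cap f^{-1}(U).
\end{equation}

\emph{Step 2: spreading by the dynamics.} For $m\in\ZZ$, consider the
homeomorphism
\[
\psi_m=g^m\circ\psi_0\circ f^{-m}\colon\ f^m(U)\longrightarrow g^m(U').
\]
In natural charts it is locally affine, with linear part
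$\pm L^mL^{-m}=\pm\mathrm{Id}$. So it is a local isometry.

The set $D=\bigcap_{m\in\ZZ}f^m(U)$ is dense, by Baire's theorem. For $p\in D$
we may apply \eqref{intertwine} at the point $f^{-m-1}(p)$, and this gives
$\psi_m(p)=\psi_{m+1}(p)$. Thus all the $\psi_m$ agree on $D$. By continuity,
any two of them agree on the intersection of their open domains. Together they
define a local isometry
\[
\psi\colon S\setminus K\longrightarrow S'\setminus K'.
\]
Exchanging $f$ and $g$ shows that the maps $\psi_m^{-1}$ also fit together.
They define an inverse of $\psi$.

\emph{Step 3: completion.} Both $\psi$ and $\psi^{-1}$ preserve the lengths of
paths. By Lemma \ref{avoid}, applied in $S$ and in $S'$, we have
$d'(\psi(p),\psi(q))=d(p,q)$ for all $p,q\in S\setminus K$. An isometry between
dense subsets of two compact metric spaces extends to an isometry between the
spaces. Let $h\colon S\to S'$ be this extension.

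By \eqref{intertwine}, the identity $h\circ f=g\circ h$ holds on a dense set,
hence everywhere. From $h(\Ro_i)=\Ro'_i$ we get $h(R_i)=R'_i$. Finally, $h$
preserves orientation on the open set $U$, and therefore on the connected
surface $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{rigid} gives i)$\Rightarrow$ii). Conversely, assume ii).
Proposition \ref{exist} provides a geometric Markov partition $\cR$ of $f$, and
by Proposition \ref{transport} its image $h(\cR)$ is a geometric Markov
partition of $g$ of the same type.
\end{proof}

\end{document}
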